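\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Vq}{\widetilde{V}_q}
\newcommand{\psq}{p_{\square}}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The range of the $L_p$-Brunn--Minkowski inequality]
{The range of the $L_p$-Brunn--Minkowski inequality for dual quermassintegrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

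\begin{abstract}
We study the least $p$ for which the $q$-th dual quermassintegral on $\R^n$ satisfies the $L_p$-Brunn--Minkowski inequality, where $q=n+\alpha>n$. For origin-symmetric bodies and every $\alpha\ge2$ we prove the inequality for
\[
p\ge q-2^{1-\alpha/2}(q-1).
\]
At $\alpha=2$ this is Hadwiger's inequality; for $\alpha>2$ only the range $p\ge q$ was known. The optimal exponent satisfies $q-p\sim\frac e2\alpha2^{-\alpha/2}(q-1)$ as $\alpha\to\infty$, uniformly in $n$.

For unconditional bodies we show that some $p<1$ is admissible if and only if $q<n+2$. In this range we find the optimal exponent exactly in the plane, and show that it is $(\frac\pi2-1)\alpha+O(\alpha^2)$ in every dimension. We also obtain the optimal constant in the Poincar\'e inequality of Hu and Ivaki on intersections of caps, and uniqueness results for the $L_{p,q}$-Minkowski problem.
\end{abstract}

\maketitle
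\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work in $\R^n$, $n\ge2$, with convex bodies having the origin as an interior point. If $K$ is of class $C^2_+$ with support function $h$, let $X=Dh$ be its inverse Gauss map, and let
\[
g=\frac1h(\bar\nabla^2h+hI),\qquad dV_K=h\det(\bar\nabla^2h+hI)\,du
\]
be its centro-affine metric and its rescaled cone-volume measure on $\Sn$. For a weight $\omega\ge0$ on $\R^n$ and $F\in C^1(\Sn)$ we write
\[
\En_\omega(F)=\int_{\Sn}|\nabla F|_g^2\,\omega(X)\,dV_K,\qquad
\Var_\omega(F)=\min_{c\in\R}\int_{\Sn}(F-c)^2\omega(X)\,dV_K .
\]
The subscript is dropped when $\omega=|x|^\alpha$. Bodies and functions invariant under the coordinate reflections are called unconditional.

Let $q=n+\alpha$ with $\alpha>0$, and let $\Vq(K)=\frac qn\int_K|x|^\alpha dx$ be the $q$-th dual quermassintegral. For $p>0$, let $K+_pL$ be the Wulff shape of $(h_K^p+h_L^p)^{1/p}$. Our subject is the inequality
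\begin{equation}\label{eq:BM}
\Vq(K+_pL)^{p/q}\ge\Vq(K)^{p/q}+\Vq(L)^{p/q}.
\end{equation}
We shall see that it holds for all origin-symmetric $K,L$ exactly when $p$ is at least a threshold $p_e=p_e(n,q)$, and for all unconditional $K,L$ exactly when $p$ is at least a threshold $p_u=p_u(n,q)\le p_e$. Moreover, $q-p_e$ and $q-p_u$ are the best constants $\lambda$ in the weighted centro-affine Poincar\'e inequality $\lambda\Var(F)\le\En(F)$ for the two classes (Proposition \ref{prop:local-global}).

Xi and Zhang \cite{XZ22} proved \eqref{eq:BM} for $p\ge q$. Sadovsky and Zhang \cite{SZ25} treated $p=1$, $q\le n$ for origin-symmetric bodies and asked about $q>n$. Hu and Ivaki \cite[Thms.~1.2, 1.4]{HI26} proved \eqref{eq:BM} for unconditional bodies when $(p,\alpha)=(1,2)$, a case that goes back to Hadwiger \cite{Had56}, and when
\begin{equation}\label{eq:HI-range}
0<p<1,\qquad \alpha\le\frac{2p(1-p)}{2-p}.
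\end{equation}
Li, Wan and Zhang \cite{LWZ26} reached $\alpha\le1$ for $p=1$ and showed that $p=1$ fails for $\alpha>2$. In the plane, Tao \cite{Tao26} proved that $p_e=1$ for $0<\alpha\le2$. Very recently Hu \cite[Thm.~1.1]{Hu26} settled the case $p=1$ in all dimensions:

\begin{theorem*}[Hu]
Let $0<\alpha\le2$ and $\omega(x)=\int_{\Sn}|\ip xu|^\alpha d\eta(u)$, where $\eta\ne0$ is a finite positive measure. Then $(q-1)\Var_\omega(F)\le\En_\omega(F)$ for all origin-symmetric $C^2_+$ bodies $K$ and all even $F\in C^1(\Sn)$. In particular $p_e\le1$.
\end{theorem*}

Two regions remain. For $q>n+2$, we know of no earlier result with $p<q$, except for bodies close to a ball \cite{DGL26}. For unconditional bodies with $q>n$ and $p<1$, the known range is \eqref{eq:HI-range}, which requires $\alpha<p$ and $\alpha\le6-4\sqrt2\approx0.343$. In both regions a role is played by the exponent that the square imposes:
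\[
\psq(\alpha)=\alpha+2-\frac{2^{1+\alpha/2}}{I_\alpha},\qquad I_\alpha=\int_0^1(1+y^2)^{\alpha/2}dy .
\]
It satisfies $\psq(2)=1$ and $\psq'(2)>0$. Our main result continues the case $(p,q)=(1,n+2)$ to all larger $q$.

\begin{theorem}\label{thm:large}
Let $\alpha\ge2$. Then \eqref{eq:BM} holds for all origin-symmetric convex bodies whenever $p\ge q-2^{1-\alpha/2}(q-1)$. More precisely,
\begin{equation}\label{eq:two-sided}
\frac{\psq(\alpha)-1}{\alpha+1}\le\frac{p_u-1}{q-1}\le\frac{p_e-1}{q-1}\le1-2^{1-\alpha/2}.
\end{equation}
Moreover, for both $p_*=p_e$ and $p_*=p_u$,
\begin{equation}\label{eq:asymptotic}
\frac{q-p_*}{q-1}=\Big(\frac e2+o(1)\Big)\alpha\,2^{-\alpha/2}\qquad\text{as }\alpha\to\infty,\text{ uniformly in }n.
\end{equation}
\end{theorem}

Thus, for all $n\ge2$ and $\alpha\ge2$, and up to absolute constant factors,
\[
p_*-1\asymp(q-1)\min\{\alpha-2,1\},\qquad q-p_*\asymp(q-1)\,\alpha\,2^{-\alpha/2}.
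\]
The proof begins with a maximum principle on the weights $\ip{Ax}{x}^{\alpha/2}$, which reduces the problem to matrices $A$ of rank two. Hu \cite{Hu26} also reduces to weights in two variables, by pairing directions. The maximum principle has the advantage that the reduced weight is rotation invariant in its two variables. We can then rotate until two means of $F$ agree, as in the usual proof of Hadwiger's inequality.

Below $n+2$ we prove:

\begin{theorem}\label{thm:small}
Let $0<\alpha\le2$. Then $p_u\ge\psq(\alpha)$, and the following hold.
\begin{enumerate}[\rm(i)]
\item If $n=2$, then $p_u=\psq(\alpha)$.
\item In every dimension, \eqref{eq:BM} holds for unconditional bodies whenever $\frac34\alpha\le p\le1$.
\item As $\alpha\to0$, $p_u=(\frac\pi2-1)\alpha+O(\alpha^2)$, uniformly in $n$.
\item In every dimension, $p_u<1$ for all $\alpha<2$.
\end{enumerate}
\end{theorem}

By (iv) and \eqref{eq:two-sided}, the inequality holds for unconditional bodies with some $p<1$ if and only if $q<n+2$. We conjecture that $p_u=\psq(\alpha)$ for $0<\alpha<2$ in every dimension, but we have not proved this for $n\ge3$. The proof of (iv) uses Hu's theorem and compactness, so for $\alpha\ge\frac43$ it gives no explicit exponent. The exact thresholds for a fixed $\alpha>2$ also remain open.

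We also need a Poincar\'e inequality on cones, which we prove with the optimal constant.

\begin{theorem}\label{thm:cone}
Let $\omega$ be positive and log-concave on an open convex cone $\mathcal C\subset\R^n$, and zero elsewhere. Let $\beta\ge0$, and assume that $t\mapsto t^{-\beta}\omega(tx)$ is nondecreasing for each $x\in\mathcal C$. Then for every $C^2_+$ body $K$ and every $F\in C^1(\Sn)$,
\[
(n-1+\beta)\Var_\omega(F)\le\En_\omega(F).
\]
For $\omega=\ip xw^\beta$ on a half-space $\{\ip xw>0\}$ the constant is attained, for every $K$.
\end{theorem}

In \cite[Thm.~1.1]{HI26} the cone is polyhedral, $\omega^{1/a}$ is assumed concave for some $a>0$ (which forces $a\ge\beta$), and the constant is $n-1+\beta-\frac{a-\beta}{n-2+a}$. Theorem \ref{thm:cone} is a short consequence of the Pr\'ekopa--Leindler inequality. For smooth positive weights it follows from the boundary Poincar\'e inequality of Kolesnikov and Milman \cite{KM18}.

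Finally, the thresholds give equality cases and uniqueness for the $L_{p,q}$-Minkowski problem; compare \cite[Thm.~1.6]{HI26}.

\begin{theorem}\label{thm:unique}
Let $p_e<p<q$. Then equality holds in \eqref{eq:BM} for origin-symmetric bodies only if they are dilates. For every positive $f\in C(\Sn)$, the equation
\[
|Dh|^{q-n}h^{1-p}\det(\bar\nabla^2h+hI)=f
\]
is solved by at most one origin-symmetric $C^2_+$ body. The same statements hold for unconditional bodies when $p_u<p<q$.
\end{theorem}

\section{Background}

Let $\rho$ be the radial function of a $C^2_+$ body $K$. The map $X/|X|$ carries $V_K$ to the measure with density $\rho^n$ on $\Sn$. Equivalently, $dx=t^{n-1}dt\,dV_K(u)$ in the coordinates $x=tX(u)$.

Suppose $K$ is $C^\infty_+$, and let $\varphi=\|\cdot\|_K$. We extend $F$ to $\R^n\setminus\{0\}$ by $F(tX(u))=F(u)$, and likewise $|\nabla F|_g^2$. At $x=tX(u)$, every vector can be written as $\xi=t(dX(Z)+aX)$ with $Z\in T_u\Sn$, $a\in\R$, and then (see \cite[Lem.~3.1]{HI26})
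\begin{equation}\label{eq:gauge}
\varphi=t,\qquad D\varphi(\xi)=ta,\qquad D^2\varphi(\xi,\xi)=t\,g(Z,Z),\qquad DF(\xi)=dF(Z).
\end{equation}

\begin{lemma}\label{lem:psq}
Let $\langle\cdot\rangle$ denote the average over $[0,1]$ with weight $(1+y^2)^{\alpha/2}$. Then
\[
\psq(\alpha)=\alpha\Big\langle\frac{1-y^2}{1+y^2}\Big\rangle
=1+(\alpha-2)\Big\langle\frac{1-y^2}{(1+y^2)^2}\Big\rangle .
\]
In particular $0<\psq\le1$ on $(0,2]$, and $\psq(\alpha)=(\frac\pi2-1)\alpha+O(\alpha^2)$ as $\alpha\to0$.
\end{lemma}

\begin{proof}
Integrate over $[0,1]$ the derivatives of $y(1+y^2)^{\alpha/2}$ and of $y(1-y^2)(1+y^2)^{\alpha/2-1}$.
\end{proof}

We use two classical facts.

\emph{Localization} \cite[Cor.~2.4]{KLS95}. Let $T\subset\R^n$ be bounded, open and convex, and let $f_1,f_2\in C(\overline T)$ satisfy $\int_Tf_1>0$ and $\int_Tf_2=0$. Then the same two relations hold for the integrals over some segment in $\overline T$ against a weight $l^{n-1}$, where $l\ge0$ is affine.

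\emph{Injectivity of the cosine transform} \cite{Kol05}. If $\alpha>0$ is not an even integer, an even signed measure $\sigma$ on $\Sn$ with $\int|\ip xu|^\alpha d\sigma(x)=0$ for all $u$ is zero.

\section{Second variation and local-to-global equivalence}

Let $K_s$ be a smooth family of $C^2_+$ bodies with support functions $h_s$ and radial functions $\rho_s$, and put $F=\dot h/h$. For $y\in\Sn$ we have $\log\rho_s(y)=\min_u(\log h_s(u)-\log\ip yu)$, the minimum being over $\ip yu>0$. It is attained at the normal of $K_s$ at $\rho_s(y)y$, where the Hessian in $u$ is $g$. Hence $(\log\rho)^{\cdot}=F$ and $(\log\rho)^{\cdot\cdot}=\ddot h/h-F^2-|\nabla F|_g^2$. For $d>0$ this gives
\begin{equation}\label{eq:radial}
\frac1d(\rho^d)^{\cdot}=\rho^dF,\qquad
\frac1d(\rho^d)^{\cdot\cdot}=\rho^d\Big((d-1)F^2+\frac{\ddot h}h-|\nabla F|_g^2\Big).
\end{equation}
See also \cite[Sec.~4]{HI26} and \cite[Lem.~2.1]{Hu26}.

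\begin{proof}[Proof of Theorem \ref{thm:cone}]
We may assume that $F$ is smooth and $\int F\omega(X)dV_K=0$. Let $h_s=h(1+sF)$, $J(s)=\int_{K_s}\omega\,dx$ and $d=n+\beta$. We have $\omega(tX)\ge t^\beta\omega(X)$ for $t\ge1$, and the reverse inequality for $t\le1$. Integrating along rays and using \eqref{eq:radial},
\[
J(s)-J(0)\ge\int\frac{(\rho_s/\rho_0)^d-1}{d}\,\omega(X)\,dV_K
=\frac{s^2}2\big((d-1)\Var_\omega(F)-\En_\omega(F)\big)+o(s^2).
\]
If the bracket were positive, then $J(\pm s)>J(0)$ for small $s$. This contradicts the Pr\'ekopa--Leindler inequality $J(s)J(-s)\le J(0)^2$.

If $\omega=\ip xw^\beta$, take $F=\ip ue/h$ with $0\ne e\perp w$. Then $K_s=K+se$, so $J$ is constant, and the inequality in the display is an identity. Hence $F$ has mean zero and the bracket vanishes.
\end{proof}

For volume and $p<1$, the next statement is due to Chen, Huang, Li and Liu \cite{CHLL20} and Putterman \cite{Put21}.

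\begin{proposition}\label{prop:local-global}
Let $p>0$. Inequality \eqref{eq:BM} holds for all origin-symmetric (respectively, unconditional) bodies if and only if
\begin{equation}\label{eq:local}
(q-p)\Var(F)\le\En(F)
\end{equation}
for all origin-symmetric (unconditional) $C^\infty_+$ bodies $K$ and all smooth even (unconditional) $F$.
\end{proposition}

\begin{proof}
Let $J(s)=\int_{K_s}|x|^\alpha dx$. By \eqref{eq:radial} with $d=q$,
\begin{equation}\label{eq:second}
\frac qpJ^{1-p/q}(J^{p/q})''=(q-p)\Var(F)-\En(F)+\int\Big(\frac{\ddot h}h-(1-p)F^2\Big)|X|^\alpha dV_K .
\end{equation}
For $h_s=h(1+psF)^{1/p}$ the last integral vanishes, and \eqref{eq:BM} makes $J^{p/q}$ concave. This gives \eqref{eq:local}.

Conversely, assume \eqref{eq:local} and fix $K,L$ in the class. Choose a finite set $\{u_j\}\subset\Sn$ that has the symmetries of the class and does not lie in a union of two hyperplanes. Put
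\[
h_j(s)=\big((1-s)h_K(u_j)^p+s\,h_L(u_j)^p\big)^{1/p},\qquad a_j=\dot h_j/h_j,\qquad t_j=\ip x{u_j}/h_j ,
\]
so that $\dot a_j=-pa_j^2$. For even $N\ge4$, the bodies $K_s^N=\{\sum_jt_j^N\le1\}$ are $C^\infty_+$ and belong to the class. Let $h$ and $X$ refer to $K^N_s$, fix a normal $u$, and evaluate $t_j$ at $x=X(u,s)$. Then $\sum_jt_j^{N-1}u_j/h_j=u/h$ and
\[
\dot t_j=\frac{\ip{\dot X}{u_j}}{h_j}-a_jt_j,\qquad
\ddot t_j=\frac{\ip{\ddot X}{u_j}}{h_j}-2a_j\dot t_j-(1-p)a_j^2t_j .
\]
Differentiating $\sum_jt_j^N=1$ once gives $F=\sum_jt_j^Na_j$. Differentiating twice gives
\[
\frac{\ddot h}h=\sum_j\Big((1-p)t_j^Na_j^2+2a_jt_j^{N-1}\dot t_j-(N-1)t_j^{N-2}\dot t_j^2\Big)
\le\Big(1-p+\frac1{N-1}\Big)\sum_jt_j^Na_j^2 .
\]
Therefore
\[
\frac{\ddot h}h-(1-p)F^2\le(1-p)\sum_jt_j^N(a_j-F)^2+\frac{\max_ja_j^2}{N-1}.
\]
Regard the right side as a function of $s$ and of the direction $X/|X|$. It is bounded uniformly in $N$. It tends to zero almost everywhere, since for almost every direction $\max_j|t_j|$ is attained on a single antipodal pair. By \eqref{eq:second} and \eqref{eq:local}, the positive part of $(J^{p/q})''$ tends to zero in $L^1(0,1)$.

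Hence $\Vq(P_s)^{p/q}$ is concave for the limiting polytopes $P_s=\{\max_j|t_j|\le1\}$. Now $P_0\supset K$ and $P_1\supset L$, while $P_{1/2}$ decreases to $2^{-1/p}(K+_pL)$ as $\{u_j\}$ increases to a dense set. This proves \eqref{eq:BM}.
\end{proof}

We may thus define $q-p_e$ and $q-p_u$ as the infima of $\En(F)/\Var(F)$ over the two classes.

\section{Necessary conditions}

Rectangles were used in \cite{XY26} and \cite{LWZ26} to exclude $p=0$ for $\alpha>0$ and $p=1$ for $\alpha>2$. We use octagons and double cones over them.

\begin{proposition}\label{prop:necessary}
For all $n\ge2$ and $\alpha>0$,
\[
p_u\ge\psq(\alpha),\qquad \frac{p_u-1}{q-1}\ge\frac{\psq(\alpha)-1}{\alpha+1}.
\]
Moreover, $\frac{q-p_u}{q-1}\le(\frac e2+o(1))\alpha2^{-\alpha/2}$ as $\alpha\to\infty$, uniformly in $n$.
\end{proposition}

\begin{proof}
Let $p>0$ be admissible for unconditional bodies. For $0<\kappa\le1$ and $y\in\R^2$, put
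\[
N_1(y)=(1+\kappa)|y_1|+(1-\kappa)|y_2|,\qquad N_2(y)=(1-\kappa)|y_1|+(1+\kappa)|y_2| .
\]
Let $M(a,b)$ be the integral of $|y|^\alpha$ over the part of $P(a,b)=\{N_1\le a,\ N_2\le b\}$ in the positive quadrant. This function is symmetric, homogeneous of degree $\alpha+2$, and smooth near $(1,1)$. At that point
\[
M_a=\frac1{1+\kappa}\int_0^{1/2}\Big(\Big(\frac{1-(1-\kappa)t}{1+\kappa}\Big)^2+t^2\Big)^{\alpha/2}dt,
\qquad M_{ab}=\frac{2^{-\alpha/2}}{4\kappa}.
\]
Put $R(\kappa)=2M_{ab}/M_a$. Then $R(1)=\alpha+2-\psq(\alpha)$. The substitution $t=s/\alpha$ and Fatou's lemma show that, for $\kappa=1/\alpha$, we have $M_a\ge(1-o(1))/(e\alpha)$. Hence $R(1/\alpha)\le(\frac e2+o(1))\alpha^22^{-\alpha/2}$.

Let $a=(1+ps)^{1/p}$ and $b=(1-ps)^{1/p}$. Suppose $\widehat M$ is symmetric, homogeneous of degree $d$, and has a second-order expansion at $(1,1)$. By Euler's relation,
\begin{equation}\label{eq:test}
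\widehat M(a,b)=\widehat M(1,1)+s^2\big((d-p)\widehat M_a-2\widehat M_{ab}\big)+o(s^2).
\end{equation}
Consider in $\R^2\times\R^{n-2}$ either of the two families
\[
Q(a,b)=P(a,b)\times[-\eps,\eps]^{n-2},\qquad
Q(a,b)=\{(y,w):y\in P(a-|w|/\eps,\,b-|w|/\eps)\}.
\]
In both, $Q(a,b)$ and $Q(b,a)$ are congruent. Comparing support functions in the directions of the defining inequalities gives $Q(a,b)+_pQ(b,a)\subset2^{1/p}Q(1,1)$. So \eqref{eq:BM} implies $\Vq(Q(a,b))\le\Vq(Q(1,1))$. Divide by $\eps^{n-2}$ and let $\eps\to0$.

The first family gives $M(a,b)\le M(1,1)$. By \eqref{eq:test}, $\alpha+2-p\le R(\kappa)$, and $\kappa=1$ yields $p\ge\psq(\alpha)$.

For $n\ge3$, the second family gives $\widehat M(a,b)\le\widehat M(1,1)$, where
\[
\widehat M(a,b)=\int_0^{\min\{a,b\}}\tau^{n-3}M(a-\tau,b-\tau)\,d\tau
\]
has degree $q$. We may expand under the integral sign. Indeed, with $\delta=|a-1|+|b-1|$ and $C=C(\kappa)$ large, the Taylor remainder is $O((1-\tau)^{\alpha-1}\delta^3)$ for $1-\tau\ge C\delta$, and the remaining $\tau$ contribute $O(\delta^{\alpha+3})$. Thus \eqref{eq:test} gives
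\[
q-p\le\frac{2\widehat M_{ab}}{\widehat M_a}
=R(\kappa)\frac{\int_0^1\tau^{n-3}(1-\tau)^\alpha d\tau}{\int_0^1\tau^{n-3}(1-\tau)^{\alpha+1}d\tau}
=\frac{q-1}{\alpha+1}R(\kappa).
\]
For $n=2$ this bound came from the first family. Taking $\kappa=1$ and $\kappa=1/\alpha$ finishes the proof.
\end{proof}

\section{Brunn--Minkowski inequalities for \texorpdfstring{$q\ge n+2$}{q >= n+2}}

\subsection{Reduction to rank two}
For a positive semidefinite matrix $A\ne0$, let $\omega_A(x)=\ip{Ax}x^{\alpha/2}$.

\begin{lemma}\label{lem:rank}
Fix $K$, $F$ and $\lambda$. If $\lambda\Var_{\omega_A}(F)\le\En_{\omega_A}(F)$ for all $A$ of rank two, then the same holds for all $A$.
\end{lemma}

\begin{proof}
By continuity, the hypothesis also holds in rank one. The functions $\phi_A=\omega_A(X)/\int\omega_A(X)dV_K$ form a compact subset of $C(\Sn)$. For $\eps>0$ put
\[
\Phi(\phi)=\int(|\nabla F|_g^2-\lambda F^2)\phi\,dV_K+\lambda\Big(\int F\phi\,dV_K\Big)^2-\eps\int\phi^2dV_K .
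\]
At $\phi=\phi_A$, the first two terms equal $(\En_{\omega_A}(F)-\lambda\Var_{\omega_A}(F))/\int\omega_A(X)dV_K$. It therefore suffices to show that a minimizer $A$ of $\Phi(\phi_A)$ has rank at most two, and then to let $\eps\to0$.

Suppose its rank is $k\ge3$. Write $\ip{AX}X=|y|^2$, where $y_1,\dots,y_k$ are independent linear forms in $X$. Let $\phi=\phi_A$, and let $\E$ denote integration against $\phi\,dV_K$. Let $\mathcal B$ be the space of functions $\ip{By}y/|y|^2$ with $B$ symmetric; it contains the constants. Let $\mathcal B_0=\{b\in\mathcal B:\E b=0\}$. For $b\in\mathcal B_0$ and small $t$, the function
\[
\phi_t=\frac{(1+tb)^{\alpha/2}\phi}{\E(1+tb)^{\alpha/2}}
\]
is again of the form $\phi_{A'}$. At $t=0$,
\[
\dot\phi=\tfrac\alpha2\,b\phi,\qquad \ddot\phi=\tfrac\alpha2\big(\tfrac\alpha2-1\big)(b^2-\E b^2)\phi .
\]
By minimality, the differential $D\Phi(\phi)$ vanishes on $\mathcal B_0\phi$.

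After an orthogonal change of $y$, the matrix $\E[(F-\E F)y_iy_j/|y|^2]$ is diagonal, with entries $s_1,\dots,s_k$. Since $k\ge3$, there is $c\in\R^k$, with entries not all equal, such that $\sum c_is_i=0$. The functions
\[
\frac{\sum_ic_iy_i^2}{|y|^2},\qquad \frac{(c_i-c_j)y_iy_j}{|y|^2}\quad(i<j)
\]
are uncorrelated with $F$. By Lagrange's identity their squares add up to $\sum c_i^2y_i^2/|y|^2\in\mathcal B$. Subtracting their means, we obtain $b_1,\dots,b_r\in\mathcal B_0$, not all zero, with $\E[Fb_l]=0$ and $\sum_lb_l^2\in\mathcal B$.

Along the corresponding $r$ curves, the sum of the $\ddot\phi$ lies in $\mathcal B_0\phi$, and $\int F\dot\phi\,dV_K=0$ for each curve. So the sum of the second derivatives of $\Phi$ is
\[
-\frac{\eps\alpha^2}2\sum_l\int b_l^2\phi^2dV_K<0 .
\]
This contradicts minimality.
\end{proof}

\subsection{A Poincar\'e inequality on a right-angled sector}

\begin{lemma}\label{lem:sector}
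There are constants $C_\alpha=(\frac2e+o(1))2^{\alpha/2}/\alpha$, defined for large $\alpha$ and independent of $n$, with the following property. Let $\ell_1,\ell_2$ be independent linear forms, $\Sigma=\{|\ell_2|<\ell_1\}$, and $\omega=(\ell_1^2+\ell_2^2)^{\alpha/2}\mathbf 1_\Sigma$. Then $(q-1)\Var_\omega(F)\le C_\alpha\En_\omega(F)$ for all $C^\infty_+$ bodies $K$ and smooth $F$.
\end{lemma}

\begin{proof}
Let $H=|\nabla F|_g^2/\varphi$. By \eqref{eq:gauge}, $DF\otimes DF\le H\,D^2\varphi$. Integration along rays gives
\[
\min_c\int(F-c)^2e^{-\varphi}\omega\,dx=\Gamma(q)\Var_\omega(F),\qquad
\int He^{-\varphi}\omega\,dx=\Gamma(q-1)\En_\omega(F).
\]
So we must bound the first quantity by $C_\alpha$ times the second. Exhaust $\Sigma$ by bounded open convex sets $T\Subset\Sigma$. With $c$ the mean of $F$ on $T$, apply localization to $((F-c)^2-C_\alpha H)e^{-\varphi}\omega$ and $(F-c)e^{-\varphi}\omega$. It remains to prove the bound on a segment in $\Sigma$, parametrized by $t$ and carrying the density
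\[
m=e^{-U}(1+y^2)^{\alpha/2},\qquad U=\varphi-(n-1)\log l-\alpha\log\ell_1,\qquad y=\ell_2/\ell_1\in(-1,1).
\]
Here $U+\alpha\log\ell_1$ and $U$ are convex, $F'^2\le HU''$, and $y$ is monotone.

Let $t_0$ minimize $U$. We bound $\int(F-F(t_0))^2m$ on each side of $t_0$ separately. By symmetry we may work on $t\ge t_0$, with $y$ nondecreasing. Put $\mathcal H=\int Hm$ over this side, and let $\delta=\alpha^{-1/3}<\frac12$. Write $F-F(t_0)=G_1+G_2$, where $G_i(t_0)=0$, $G_i'=F'\chi_i$, $\chi_1=\mathbf 1_{\{|y|\le\delta\}}$ and $\chi_2=1-\chi_1$. Since $U'\ge0$, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{equation}\label{eq:1d}
G_i(t)^2\le U'(t)\int_{t_0}^t\chi_iH,\qquad \int G_i^2e^{-U}\le\int\chi_iHe^{-U}.
\end{equation}
Since $G_1=0$ where $y<-\delta$, it follows that
\[
\int G_2^2m\le\Big(\frac2{1+\delta^2}\Big)^{\alpha/2}\mathcal H,\qquad
\int_{\{y\le1-\delta\}}G_1^2m\le\big(1+(1-\delta)^2\big)^{\alpha/2}\mathcal H .
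\]
Both factors are $o(2^{\alpha/2}/\alpha)$.

Suppose that $\{y>1-\delta\}$ is nonempty and $G_1\not\equiv0$. Then $y(t_1)=\delta$ for some $t_1\ge t_0$, and $G_1$ is constant beyond $t_1$. With $k=U'(t_1)$, \eqref{eq:1d} bounds $G_1^2$ there by $ke^{U(t_1)}\mathcal H$. Put $r=\ell_1(t)/\ell_1(t_1)$. The convexity of $U+\alpha\log r$ and the form of $y$ give
\[
U(t)-U(t_1)\ge k(t-t_1)+\alpha(r-1-\log r),\qquad \frac{dt}{t-t_1}=\frac{r\,dy}{y-\delta}.
\]
Also $ke^{-k(t-t_1)}\le1/(e(t-t_1))$ and $r^{\alpha+1}e^{\alpha(1-r)}\le1+1/\alpha$. Therefore
\[
\int_{\{y>1-\delta\}}G_1^2m\le\frac{1+1/\alpha}e\,\mathcal H\int_{1-\delta}^1\frac{(1+y^2)^{\alpha/2}}{y-\delta}\,dy
\le\frac{1+1/\alpha}{e(1-2\delta)}I_\alpha\mathcal H .
\]
Since $I_\alpha\sim\frac2\alpha2^{\alpha/2}$, the triangle inequality in $L^2(m)$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The lower bounds on $p_u$ are in Proposition \ref{prop:necessary}. For the upper bounds on $p_e$, let $K$ be origin-symmetric and $F$ even. By Lemma \ref{lem:rank} it is enough to treat $\omega=(\ell_1^2+\ell_2^2)^{\alpha/2}$, with $\ell_1,\ell_2$ independent. Put $L_\gamma=\ell_1\cos\gamma+\ell_2\sin\gamma$ and $\omega_\gamma=|L_\gamma|^\alpha$.

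The mean of $F$ with respect to $\omega_\gamma(X)dV_K$ is continuous and $\pi$-periodic in $\gamma$. Hence for some $\gamma$ it takes the same value $c$ at $\gamma$ and at $\gamma'=\gamma+\pi/2$. Since $\alpha\ge2$,
\[
2^{1-\alpha/2}\omega\le\omega_\gamma+\omega_{\gamma'}\le\omega .
\]
By evenness, Theorem \ref{thm:cone} with $\beta=\alpha$ applies to $\omega_\gamma$ and to $\omega_{\gamma'}$. Thus
\[
\En_\omega(F)\ge(q-1)\int(F-c)^2(\omega_\gamma+\omega_{\gamma'})(X)\,dV_K\ge2^{1-\alpha/2}(q-1)\Var_\omega(F).
\]
This proves \eqref{eq:two-sided}.

Now take instead $\omega_\gamma=\omega\mathbf 1_{\{|L_{\gamma'}|<|L_\gamma|\}}$, so that $\omega_\gamma+\omega_{\gamma'}=\omega$ almost everywhere. Choose $\gamma$ in the same way. Lemma \ref{lem:sector} and evenness give $C_\alpha\En_\omega(F)\ge(q-1)\Var_\omega(F)$. Hence $q-p_e\ge(q-1)/C_\alpha$, which proves \eqref{eq:asymptotic}.
\end{proof}

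\section{Brunn--Minkowski inequalities for \texorpdfstring{$n<q<n+2$}{n < q < n+2}}

In this section $K$ is $C^\infty_+$, $F$ is smooth, and both are unconditional. The bound $p_u\ge\psq(\alpha)$ is in Proposition \ref{prop:necessary}.

\subsection{The plane}

\begin{proof}[Proof of Theorem \ref{thm:small}\,{\rm(i)}]
Let $p=\psq(\alpha)\in(0,1]$ and $\lambda=q-p=2^{1+\alpha/2}/I_\alpha>1$. Use the polar angle $\vartheta\in[0,\pi/2]$ of $X$ as coordinate, and put $m=\rho^q$, $\sigma=-\rho'/\rho$. Then
\[
|X|^\alpha dV_K=m\,d\vartheta,\qquad g=G\,d\vartheta^2,\qquad G=\sigma'+\sigma^2+1 .
\]
Since $K$ is unconditional, $\rho\cos\vartheta$ is nonincreasing and $\rho\sin\vartheta$ is nondecreasing. That is, $-\tan\vartheta\le\sigma\le\cot\vartheta$. We claim that for smooth $J$ vanishing at $0$ and $\pi/2$,
\begin{equation}\label{eq:dual}
\int\frac{J'^2}m\ge\lambda\int\frac{GJ^2}m .
\end{equation}
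This suffices. If $\int Fm=0$ and $J=-\int_0^\vartheta Fm$, then
\[
\Big(\int F^2m\Big)^2=\Big(\int F'J\Big)^2\le\int\frac{F'^2m}G\int\frac{GJ^2}m\le\frac1\lambda\int\frac{F'^2m}G\int F^2m .
\]

On $(0,\pi/4]$ put
\[
\zeta(\vartheta)=\frac{\sec^q\vartheta}{\int_0^\vartheta\sec^q}-\lambda\tan\vartheta .
\]
The choice of $\lambda$ gives $\zeta(\pi/4)=0$, so $\zeta$ extends continuously by $\zeta(\pi/2-\vartheta)=-\zeta(\vartheta)$. Let $j=\zeta-\lambda\sigma$. Integrate the inequality $J'^2\ge j(J^2)'-j^2J^2$ against $1/m$, by parts. The boundary terms vanish, because $j$ has simple poles at the endpoints. We find that the difference of the two sides of \eqref{eq:dual} is at least $\int R(\sigma)J^2/m$, where
\[
R(\sigma)=-\zeta'-\zeta^2-\lambda+(\lambda-p)\zeta\sigma-\lambda(1-p)\sigma^2 .
\]
This is concave in $\sigma$. By symmetry it remains to check that $R(-\tan\vartheta)\ge0$ and $R(\cot\vartheta)\ge0$ for $0<\vartheta<\pi/4$.

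We have $R(\sigma)=-(j'+j^2-jm'/m)-\lambda G$ for any $\rho$. For $\rho=\sec\vartheta$ we have $\sigma=-\tan\vartheta$, $G=0$ and $j=m/\int_0^\vartheta m$. Hence $R(-\tan\vartheta)=0$. With $y=\tan\vartheta$, the condition $R(\cot\vartheta)\ge0$ then becomes
\begin{equation}\label{eq:endpoint}
(\lambda-p)\,y\zeta\ge\lambda(1-p)(1-y^2).
\end{equation}
Let $\theta=y^2/(1+y^2)\le\frac12$. Let $\bar\theta(y)$ be the average of $\theta$ over $[0,y]$ with weight $(1+y^2)^{\alpha/2}$, and put $\Delta=\theta-\bar\theta\in[0,\frac12]$. Integrating the derivative of $y(1+y^2)^{\alpha/2}$ gives
\[
\frac{y(1+y^2)^{\alpha/2}}{\int_0^y(1+s^2)^{\alpha/2}ds}=1+\alpha\bar\theta .
\]
Since $\alpha\Delta\le1$,
\[
y\frac{d\Delta}{dy}=2\theta(1-\theta)-(1+\alpha\bar\theta)\Delta\ge\theta-\Delta-\bar\theta=0 .
\]
So $\alpha\Delta(y)\le\alpha\Delta(1)=p/2$, by Lemma \ref{lem:psq}. Using $\lambda+p=\alpha+2$, we obtain
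\[
\frac{y\zeta}{1+y^2}=1+\alpha\bar\theta-\lambda\theta
=1-\alpha\Delta-(2-p)\theta\ge\Big(1-\frac p2\Big)\frac{1-y^2}{1+y^2}.
\]
Finally $(\lambda-p)(1-\frac p2)-\lambda(1-p)=\frac{p\alpha}2\ge0$, and \eqref{eq:endpoint} follows.
\end{proof}

\subsection{Logarithmic coordinates}
We use the coordinates $z_i=\log x_i$ on the positive orthant, as in \cite{KM16} and \cite[Sec.~8]{HI26}. From now on, $D$ and subscripts on $\varphi,\psi$ refer to derivatives in $z$. Let $\omega$ be continuous, unconditional and $\alpha$-homogeneous on $\R^n$, and positive and smooth on the orthant. Put $\psi=\log\omega$, and let
\[
d\nu=\frac{e^{-W}dz}{\int e^{-W}dz},\qquad W=\varphi-\sum_iz_i-\psi .
\]
This is the normalized restriction of $e^{-\varphi}\omega\,dx$ to the orthant. Note that $\varphi_i\ge0$ and $\sum_i\varphi_i=\varphi$.

Let $\mathcal L=\sum_i(\partial_i^2-W_i\partial_i)$. The functions $\mathcal Lu$, $u\in C_c^\infty(\R^n)$, are dense in the mean-zero subspace of $L^2(\nu)$; see \cite{CFM04}. Indeed, a function $f$ orthogonal to them is smooth with $\mathcal Lf=0$. Then $\int|D(\chi f)|^2d\nu=\int f^2|D\chi|^2d\nu$ for all cutoffs $\chi$, so $f$ is constant. Consequently, for smooth $G\in L^2(\nu)$, Bochner's formula gives
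\begin{equation}\label{eq:bochner}
\int\Big(G-\int Gd\nu\Big)^2d\nu=\sup_v\int\Big(2\ip{DG}v-|Dv|^2-D^2\varphi(v,v)+D^2\psi(v,v)\Big)d\nu ,
\end{equation}
where $v$ ranges over gradients of functions in $C_c^\infty(\R^n)$. If $\xi=(x_iv_i)_i$ is decomposed as in \eqref{eq:gauge}, then
\begin{equation}\label{eq:log-hessian}
D^2\varphi(v,v)=t\,g(Z,Z)+\sum_i\varphi_iv_i^2,\qquad \sum_i\varphi_iv_i^2\ge\frac{(\sum_i\varphi_iv_i)^2}\varphi=ta^2 .
\end{equation}

\begin{lemma}\label{lem:criterion}
Let $0<p\le1$. Suppose that for all $v\in C_c^\infty(\R^n;\R^n)$,
\begin{equation}\label{eq:H}
\int\Big(|Dv|^2+p\sum_i\varphi_iv_i^2\Big)d\nu\ge\int D^2\psi(v,v)\,d\nu .
\end{equation}
Then $(q-p)\Var_\omega(F)\le\En_\omega(F)$.
\end{lemma}

\begin{proof}
Assume that $F$ has mean zero, and take $G=t^{1-p}F$. By \eqref{eq:H} and \eqref{eq:log-hessian}, we may replace the integrand in \eqref{eq:bochner} by the upper bound
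\[
2t^{1-p}\big(dF(Z)+(1-p)aF\big)-t\big(g(Z,Z)+(1-p)a^2\big)\le t^{1-2p}\big(|\nabla F|_g^2+(1-p)F^2\big).
\]
Integration in $t$ gives
\[
\Gamma(q+2-2p)\Var_\omega(F)\le\Gamma(q+1-2p)\big(\En_\omega(F)+(1-p)\Var_\omega(F)\big),
\]
which is the claim.
\end{proof}

We verify \eqref{eq:H} with Hardy inequalities along coordinate lines; such inequalities were used for related purposes in \cite{KM22,HI26,LWZ26}. For locally Lipschitz $\tau$, integrating $\partial_i(\tau v_i^2e^{-W})$ and discarding the term $(\partial_iv_i+\tau v_i)^2$ yields
\begin{equation}\label{eq:hardy}
\int\big((\partial_iv_i)^2+\tau\varphi_iv_i^2\big)d\nu\ge\int\big(\partial_i\tau+\tau(1+\psi_i-\tau)\big)v_i^2\,d\nu .
\end{equation}
For $\omega=|x|^\alpha$, put $\theta_i=x_i^2/|x|^2$. Then $\psi_i=\alpha\theta_i$, $\partial_i\theta_i=2\theta_i(1-\theta_i)$, and $D^2\psi(v,v)=\alpha Q_\theta(v)$, where
\begin{equation}\label{eq:Q}
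Q_\theta(v)=2\sum_{i<j}\theta_i\theta_j(v_i-v_j)^2\le4\sum_i\theta_i(1-\theta_i)v_i^2\le|v|^2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:small}\,{\rm(ii)}]
It suffices to take $p=\frac34\alpha\le1$. Define
\[
T(\theta)=\frac{16\theta(1-\theta)}{9-8\theta}\quad\text{on }[0,\tfrac34],\qquad T=1\quad\text{on }[\tfrac34,1].
\]
On $[0,\frac34]$ one checks that $\frac43\theta\le T\le1$ and
\[
2\theta(1-\theta)T'+T\big(1+\tfrac43\theta-T\big)=\tfrac{16}3\theta(1-\theta).
\]
Use \eqref{eq:hardy} with $\tau=pT(\theta_i)\le p$. Where $\theta=\theta_i\le\frac34$, the coefficient of $v_i^2$ on the right is
\[
p\Big(2\theta(1-\theta)T'+T\big(1-p(T-\tfrac43\theta)\big)\Big)\ge\tfrac{16}3p\,\theta(1-\theta)=4\alpha\theta(1-\theta).
\]
Where $\theta\ge\frac34$, it is $p(1-p+\alpha\theta)\ge p\ge4\alpha\theta(1-\theta)$. Summing over $i$ and using \eqref{eq:Q} gives \eqref{eq:H}.
\end{proof}

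\subsection{The sharp constant as \texorpdfstring{$q\downarrow n$}{q tends to n}}
For constant vector fields and Lebesgue measure, the square is extremal in every dimension.

\begin{lemma}\label{lem:constant}
Let $\E$ denote the average over an unconditional convex body in $\R^n$. Then $\E\,Q_\theta(c)\le(\frac\pi2-1)|c|^2$ for all $c\in\R^n$.
\end{lemma}

\begin{proof}
We use Dobrushin's oscillation argument. Let $c$ be an eigenvector of the form $\E\,Q_\theta$ with eigenvalue $\lambda>0$. Then $c$ is not constant, and $\lambda c_i=2\sum_k\E[\theta_i\theta_k](c_i-c_k)$. We may assume that $c_1=\max c_k$, $c_2=\min c_k$ and $c_1-c_2=1$. Subtracting the first two equations,
\[
\lambda=\E\Big[4\theta_1\theta_2+2\sum_{k\ge3}\theta_k\big((c_1-c_k)\theta_1+(c_k-c_2)\theta_2\big)\Big].
\]
Fix $x_3,\dots,x_n$, and let $S$ be the positive quadrant of the resulting planar section. On $S$, the integrand is a convex combination, with constant coefficients, of
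\[
f=4\theta_1\theta_2+2\theta_1(1-\theta_1-\theta_2)
\]
and of the same expression with the indices $1,2$ exchanged. So it suffices to show $\int_Sf\le(\frac\pi2-1)|S|$.

Use the coordinates $r=x_1x_2$ and $s=\log(x_1/x_2)$, in which $dx_1dx_2=\frac12dr\,ds$. We have $f=2\partial_s\theta_1\le4\theta_1(1-\theta_1)$. The set $S$ is convex and stable under decreasing either coordinate, so it is closed under coordinatewise geometric means. Thus, for fixed $r$, it is an $s$-interval, of length $L(r)$ say. The differential inequality shows that $\theta_1$ increases by at most $\tanh(L(r)/2)$ on this interval. With $\eta(l)=|\{r:L(r)>l\}|$ we get
\[
\int_Sf\le\int\tanh\frac{L(r)}2\,dr=\frac12\int_0^\infty\frac{\eta(l)}{\cosh^2(l/2)}\,dl,\qquad
|S|=\frac12\int_0^\infty\eta(l)\,dl .
\]
Decreasing $x_1$ at one end of the interval and $x_2$ at the other shows that $L(r')\ge L(r)+2\log(r/r')$ whenever $r'<r$ and $L(r)>0$. Hence $e^{l/2}\eta(l)$ is nondecreasing. By Chebyshev's inequality, the average of the decreasing function $\cosh^{-2}(l/2)$ against $\eta(l)dl$ is at most its average against $e^{-l/2}dl$. The latter is $\int_0^\infty e^{-s}\cosh^{-2}s\,ds=\frac\pi2-1$.
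\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:small}\,{\rm(iii)}]
The lower bound follows from Lemma \ref{lem:psq}. Let $0\le\alpha\le\frac1{32}$, and write $\nu=\nu_\alpha$. By \eqref{eq:hardy} with $\tau=\frac12$, \eqref{eq:log-hessian} and \eqref{eq:Q},
\[
\int\big(|Dv|^2+D^2\varphi(v,v)-D^2\psi(v,v)\big)d\nu\ge\frac18\int|v|^2d\nu .
\]
So by \eqref{eq:bochner}, the variance of any smooth $G\in L^2(\nu)$ is at most $8\int|DG|^2d\nu$. In particular, $\log|x|$ has variance at most $8$.

The derivative of $\int Q_\theta(c)d\nu_\alpha$ in $\alpha$ is the covariance of $Q_\theta(c)\in[0,|c|^2]$ with $\log|x|$. It is therefore at most $2|c|^2$. Since $\theta$ is $0$-homogeneous, Lemma \ref{lem:constant} applies to $\nu_0$. Thus
\[
\int Q_\theta(c)\,d\nu\le\Big(\frac\pi2-1+2\alpha\Big)|c|^2 .
\]
Write $v=c+w$ with $c$ constant and $\int w\,d\nu=0$, and let $\|w\|$ be the $L^2(\nu)$ norm. By \eqref{eq:Q},
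\[
\int D^2\psi(v,v)d\nu\le\alpha\int Q_\theta(c)d\nu+2\alpha|c|\,\|w\|+\alpha\|w\|^2
\le\Big(\big(\tfrac\pi2-1\big)\alpha+34\alpha^2\Big)|c|^2+\frac{\|w\|^2}{16}.
\]
For $p\le\frac12$, bound one half of $\int|Dv|^2d\nu$ by the variance inequality, and use the other half in \eqref{eq:hardy} with $\tau=2p$. This shows that the left side of \eqref{eq:H} is at least $\frac1{16}\|w\|^2+p(1-2p)|c|^2$. Hence \eqref{eq:H} holds once $p(1-2p)\ge(\frac\pi2-1)\alpha+34\alpha^2$.
\end{proof}

\subsection{The whole interval}

\begin{proof}[Proof of Theorem \ref{thm:small}\,{\rm(iv)}]
By (ii) we may assume $1<\alpha<2$. Suppose $p_u\ge1$. Then there is a sequence of unconditional pairs $(K,F)$ with
\[
\int|X|^\alpha dV_K=\int F^2|X|^\alpha dV_K=1,\qquad\int F|X|^\alpha dV_K=0,\qquad\limsup\En(F)\le q-1 .
\]
Multiply $|X|^\alpha dV_K$ by $1$, $F$, $F^2$ and $|\nabla F|_g^2$, and push the four measures forward by $X/|X|$. Along a subsequence they converge weakly to even measures $\mu_0,\mu_1,\mu_2,\mathsf e$ on $\Sn$. For continuous $\chi$,
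\begin{equation}\label{eq:CS}
\Big(\int\chi\,d\mu_1\Big)^2\le\int|\chi|\,d\mu_0\int|\chi|\,d\mu_2 .
\end{equation}
The measure $\mu_1$ has total mass zero, and $\sigma=\mathsf e-(q-1)\mu_2$ has total mass at most zero.

We first show $\sigma=0$, starting as in the equality argument of \cite[Sec.~5]{Hu26}. Hu's theorem for the weight $|x|^\alpha+t|\ip xu|^\alpha$, $t>0$, gives in the limit
\[
\sigma(\Sn)+t\int|\ip xu|^\alpha d\sigma(x)\ge-O(t^2).
\]
So $\int|\ip xu|^\alpha d\sigma(x)\ge0$ for every $u$. The average over $u$ is at most zero, so this continuous function of $u$ vanishes identically. By injectivity of the cosine transform, $\mathsf e=(q-1)\mu_2$.

Now let $p_0=\frac{\alpha-1}2$ and $\eps=p_0^2/2$. For a probability vector $b\in\R^n$, put
\[
\omega_b(x)=\Big(\sum_ib_i|x_i|^{2\eps}\Big)^{1/\eps}|x|^{\alpha-2}.
\]
Here $1+\psi_i\ge\alpha-1=2p_0$. Since $\log|x|$ is convex in $z$, \eqref{eq:Q} applied to the weights $b_ix_i^{2\eps}/\sum_jb_jx_j^{2\eps}$ gives $D^2\psi(v,v)\le2\eps|v|^2=p_0^2|v|^2$. So \eqref{eq:hardy} with $\tau=p_0$ yields \eqref{eq:H}, and Lemma \ref{lem:criterion} gives
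\[
(q-p_0)\Var_{\omega_b}(F)\le\En_{\omega_b}(F).
\]
Since $p_0<1$, this contradicts $\mathsf e=(q-1)\mu_2$ in the limit, provided that we can find $b$ with
\[
\int\omega_b\,d\mu_1=0,\qquad\int\omega_b\,d\mu_0>0,\qquad\int\omega_b\,d\mu_2>0 .
\]
On $\Sn$, the $i$-th vertex of the simplex gives $\omega_b=x_i^2$, and in general $\omega_b\ge b_i^{1/\eps}x_i^2$. The numbers $\int x_i^2d\mu_1$ add up to zero.

If they are not all zero, two of them have opposite signs. Then $\int\omega_bd\mu_1$ vanishes at an interior point of the corresponding edge, and \eqref{eq:CS} gives the two strict inequalities.

Suppose they are all zero. If some $x_i^2$ has positive integral for both $\mu_0$ and $\mu_2$, take the $i$-th vertex. Otherwise \eqref{eq:CS} shows that $x_i^2\mu_1=0$ for all $i$. Then $\mu_1=0$, and any interior $b$ will do.
\end{proof}

\section{Uniqueness}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
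Let $r=p_e$ or $r=p_u$, according to the class. Then $0<r<p$, and \eqref{eq:BM} holds with exponent $r$.

Suppose equality holds in \eqref{eq:BM} with exponent $p$. By homogeneity, there are $s\in(0,1)$ and dilates $K_0,L_0$ of $K,L$ such that $\Vq(K_0)=\Vq(L_0)=\Vq(Q_p)=1$. Here $Q_p$ is the Wulff shape of $((1-s)h_{K_0}^p+sh_{L_0}^p)^{1/p}$. Since $Q_r\subset Q_p$ and $\Vq(Q_r)\ge1$, we have $Q_r=Q_p=:Q$. The support function of a Wulff shape agrees with the defining function on the support of its surface area measure \cite[Sec.~7.5]{Sch14}. By strict monotonicity of power means, $h_{K_0}=h_{L_0}=h_Q$ on this set. Hence $K_0,L_0\subset Q$, and $K_0=Q=L_0$ because the three values of $\Vq$ agree.

Now let $K,L$ solve the equation, so that $|X|^\alpha dV_K=h_K^pf\,du$ and $n\Vq(K)=\int h_K^pf\,du$, and similarly for $L$. Let $\E$ denote the average with respect to $|X|^\alpha dV_K$, and put $\varrho=\Vq(L)/\Vq(K)$. Apply \eqref{eq:BM} with exponent $r$ to $K$ and $s^{1/r}L$, and differentiate at $s=0$ using \eqref{eq:radial}. This gives $\E(h_L/h_K)^r\ge\varrho^{r/q}$. By Jensen's inequality,
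\[
\varrho=\E(h_L/h_K)^p\ge\big(\E(h_L/h_K)^r\big)^{p/r}\ge\varrho^{p/q}.
\]
As $p<q$, we get $\varrho\ge1$, and by symmetry $\varrho=1$. Equality in Jensen's inequality then forces $h_L=h_K$.
\end{proof}

\end{document}
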